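# A short proof of the Brannan–Collins expansion of the dual Temperley–Lieb basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brannan and Collins expressed each coefficient of the dual Temperley–Lieb diagram basis as a signed generating function of walks in a graph, convergent for $|d|>2\cos\frac{\pi}{k+1}$. Their proof uses Haar integration on free orthogonal quantum groups and the evaluation of the meander determinant. We give a self-contained proof of the full theorem. The quantum groups are replaced by one loop-counting identity, and the determinant by one telescoping sum of cotangents. The same sum shows that the region of convergence is optimal for every coefficient when $k\ge2$.

## 1. The theorem

Let $P_k$ be the set of non-crossing pairings of $\{1,\dots,2k\}$, with $P_0=\{\emptyset\}$. For $p,q\in P_k$, the pairs of $p$ and $q$ together form disjoint loops, a common pair being a loop of length two. Write $|p\vee q|$ for the number of loops.

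The diagram basis $(D_p)_{p\in P_k}$ of $\mathrm{TL}_k(d)$ has, with respect to the Markov trace, the symmetric Gram matrix
$$G_k=\big(d^{|p\vee q|}\big)_{p,q\in P_k}.$$
When $G_k$ is invertible, the dual basis is therefore
$$\hat D_p=\sum_q \mathrm{Wg}_d(p,q)\,D_q,\qquad \mathrm{Wg}_d(p,q):=G_k^{-1}(p,q).$$

An *interval* is a pair of the form $\{t,t+1\}$. Every non-empty non-crossing pairing contains one. For an interval $I\in p$, let $p/I\in P_{k-1}$ be obtained by deleting $I$ and renumbering. For any pair $I=\{i,j\}\in p$, let $N_I(p)$ be the set of non-crossing pairings obtained from $p$ by replacing $I$ and one other pair $\{a,b\}$ with $\{i,a\},\{j,b\}$. Both orders of $a,b$ are allowed.

The *Weingarten graph* $\mathcal G$ is a directed graph. Its vertices of *level* $k$ are the elements of $P_k\times P_k$, and its *root* is $o=(\emptyset,\emptyset)$. A *choice* at a vertex $(p,q)\ne o$ consists of one of the two coordinates and an interval $I$ of that coordinate. A choice $I\in p$ gives the following edges:

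* a *horizontal* edge $(p,q)\to(x,q)$ for each $x\in N_I(p)$;
* a *deletion* edge $(p,q)\to(p/I,q/I)$, if also $I\in q$.

A choice $I\in q$ gives edges symmetrically. The graph $\mathcal G$ has the edges of all choices. A *Weingarten subgraph* $\mathcal H$ keeps the edges of one arbitrary choice at each vertex other than $o$.

Let $L(p,q)$ be the length of a shortest directed walk from $(p,q)$ to $o$ in $\mathcal G$; such a walk exists by Lemma 3. Let $m_r(p,q)$ be the number of directed walks of length $L(p,q)+2r$ from $(p,q)$ to $o$ in $\mathcal H$. Put
$$\lambda_k=2\cos\frac{\pi}{k+1}\qquad(k\geq1).$$

**Theorem.** *Let $k\ge1$, and let $\mathcal H$ be any Weingarten subgraph. For every complex $d$ with $|d|>\lambda_k$, the matrix $G_k$ is invertible, and for all $p,q\in P_k$,*
$$\mathrm{Wg}_d(p,q)=(-1)^{k+|p\vee q|}\sum_{r\ge0}m_r(p,q)\,d^{-L(p,q)-2r}.\tag{1}$$
*The series converges absolutely. The integers $m_r(p,q)$ do not depend on $\mathcal H$, and $m_0(p,q)\ge1$. If $k\ge2$, then*
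$$1\le m_0(p,q)\le m_1(p,q)\le m_2(p,q)\le\cdots.$$

### Previous work

The expansion (1) is the main theorem of Brannan and Collins [BC, Theorems A and 4.4]. The graph is theirs, as are the recursion in Lemma 1 and the statements of Lemma 3(a) and (c). They initially require each choice in $\mathcal H$ to contain an edge that decreases $L$, and remove this condition by a separate argument. Their Theorem A calls all the $m_r$ positive. This needs $k\ge2$, since $\mathrm{Wg}_d=1/d$ for $k=1$.

Theirs is the only proof of the full theorem that I know. It has two substantial external inputs:

1. The recursion is obtained by integrating over the quantum group $O_d^+$. This uses the Haar state and the Weingarten formula [BaC], which rests on Banica's representation theory of $O_d^+$ [Ba].
2. Counting walks gives convergence only at integers $d\ge k+1$. To reach $|d|>\lambda_k$, they locate the poles with the meander determinant formula [DF].

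For the single dual basis element proportional to the Jones–Wenzl projection, other formulas are known [FK, GL, Mo, Bai]. Certain entries of $G_k^{-1}$ are computed in [FP, Appendix A].

### What is new

The proof below removes both external inputs and cites no result about Temperley–Lieb algebras or quantum groups. Its main observation is that, on level $k$, all Weingarten subgraphs share one explicit positive eigenvector, with eigenvalue $\lambda_k$. So (1) is a geometric series of matrices which converges on the whole region at once. The invertibility of $G_k$ is a conclusion of the argument. No remainder estimate and no condition on $\mathcal H$ is needed.

The weights in that eigenvector are known in another role. Up to signs and a constant, they are the Graham–Lehrer coefficients of the Jones–Wenzl idempotent at a root of unity [GL, Corollary 3.7]. We prove the one property we need directly.

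The method also gives two statements not found in [BC]: the monotonicity of $m_r$, and the optimality of $\lambda_k$ for every entry (Corollary 5).

## 2. The proof

We write $[E]$ for $1$ if the statement $E$ holds and for $0$ otherwise.

**Lemma 1 (recursion).** *Suppose that $G_k$ and $G_{k-1}$ are invertible. For $p,q\in P_k$ and an interval $I\in p$,*
$$d\,\mathrm{Wg}_d(p,q)+\sum_{x\in N_I(p)}\mathrm{Wg}_d(x,q)=[I\in q]\,\mathrm{Wg}_d(p/I,q/I).$$
*The same holds with the two coordinates exchanged.*

*Proof.* Let $I=\{t,t+1\}$. Extend the notation $x/I$ to pairings $x\in P_k$ that do not contain $I$: replace the pairs $\{t,a\},\{t+1,b\}$ by $\{a,b\}$ and renumber. This joins two arcs at adjacent endpoints, so $x/I$ is non-crossing. By definition, $x/I=p/I$ if and only if $x=p$ or $x\in N_I(p)$.

For $y\in P_{k-1}$, let $y^I\in P_k$ be $y$ with the interval $I$ inserted. Then
$$|y^I\vee x|=|y\vee (x/I)|+[I\in x].\tag{2}$$
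Indeed, if $I\in x$, passing from $(y^I,x)$ to $(y,x/I)$ removes a loop of length two. Otherwise it only shortens the stretch $a,t,t+1,b$ of one loop to $a,b$.

Define $P_{k-1}\times P_k$ matrices by
$$U(y,x)=[x=y^I],\qquad C(y,x)=[x/I=y]\,d^{[I\in x]}.$$
Then (2) says $UG_k=G_{k-1}C$. Hence $CG_k^{-1}=G_{k-1}^{-1}U$, and the $(p/I,q)$ entry of this equation is the claim. The last sentence of the lemma follows because the Gram matrices are symmetric. ∎

For $k\ge1$, put $\theta=\pi/(2k+2)$ and $s(n)=\sin n\theta$. Give each $p\in P_k$ the positive weight
$$\varphi(p)=\prod_{\{a<b\}\in p}\frac1{s(b-a+1)}.$$

**Lemma 2 (eigenvector).** *For every $p\in P_k$ and every interval $I\in p$,*
$$\sum_{x\in N_I(p)}\varphi(x)=\lambda_k\,\varphi(p).$$

*Proof.* Since $s(n)=s(2k+2-n)$, the weight $\varphi$ is invariant under cyclic rotation of the $2k$ points. Rotation also preserves being non-crossing. So we may rotate $I$ to $\{1,2k\}$.

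Let $\{a<b\}$ be another pair of $p$. The replacement $\{1,b\},\{a,2k\}$ always crosses. The replacement $\{1,a\},\{b,2k\}$ gives a non-crossing pairing $x$ exactly when no pair of $p$ other than $I$ encloses $\{a,b\}$. In that case
$$\frac{\varphi(x)}{\varphi(p)}
=\frac{s(2k)\,s(b-a+1)}{s(a)\,s(2k-b+1)}
=\frac{s(2)\,s(b+1-a)}{s(a)\,s(b+1)}
=\sin2\theta\,\Big(\cot (a\theta)-\cot\big((b+1)\theta\big)\Big).$$
The ranges $\{a,\dots,b\}$ of these pairs partition $\{2,\dots,2k-1\}$. The sum of the ratios therefore telescopes to
$$\sin2\theta\,\big(\cot2\theta-\cot2k\theta\big)=2\cos2\theta=\lambda_k,$$
where we used $2k\theta=\pi-2\theta$. ∎

**Lemma 3 (walks).** *Let $v=(p,q)$ have level $k\ge1$.*

*(a) There is a walk in $\mathcal G$ from $v$ to $o$.*

*(b) If $k\ge2$, there is a walk $v\to v'\to v$ in $\mathcal G$.*

*(c) Every walk from $v$ to $o$ has length congruent to $|p\vee q|$ modulo $2$.*

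*Proof.* The exchange
$$\{t,t+1\},\{t+2,a\}\ \longleftrightarrow\ \{t,a\},\{t+1,t+2\}$$
slides an interval of $p$ by one place. It preserves being non-crossing and gives an edge of $\mathcal G$ in both directions. For $k\ge2$ every interval can slide in at least one direction, which proves (b). For (a), slide an interval of $p$ until it coincides with an interval of $q$, delete it, and repeat.

For (c), it suffices to show that each edge changes $|p\vee q|$ by $\pm1$. A deletion edge removes one loop. For horizontal edges, note that each pair of a non-crossing pairing joins an odd point to an even point. Viewing $p,q$ as involutions, $|p\vee q|$ is thus the number of cycles of $qp$ on the odd points. A horizontal edge multiplies this permutation by a transposition, which changes the number of cycles by $\pm1$. ∎

**Proof of the Theorem.** Let $A$ be the adjacency matrix of $\mathcal H$ on the levels $0,\dots,k$. No edge raises the level, so $A$ is block triangular, and $w_n(v):=A^n(v,o)$ counts the walks of length $n$ from $v$ to $o$ in $\mathcal H$.

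*Convergence.* The diagonal block of level $0$ is zero. By Lemma 2, the diagonal block of level $j\ge1$ has the positive eigenvector
$$\Phi(p,q)=\varphi(p)\varphi(q)$$
with eigenvalue $\lambda_j$. Conjugating that block by $\operatorname{diag}\Phi$ gives a non-negative matrix with all row sums equal to $\lambda_j$, so its spectral radius is $\lambda_j$. Since $\lambda_j$ increases with $j$, the spectral radius of $A$ is $\lambda_k$. Hence, for $|d|>\lambda_k$, the series
$$S(v)=\sum_{n\ge0}w_n(v)(-d)^{-n}$$
converges absolutely, and $S=(1+A/d)^{-1}\delta_o$, where $\delta_o$ is the indicator vector of the root.

*Identification.* For large $|d|$, all of $G_0,\dots,G_k$ are invertible, because $d^{-j}G_j$ tends to the identity matrix. For such $d$, put $F(v)=(-1)^j\,\mathrm{Wg}_d(v)$ on level $j$. Then $F(o)=1$, and Lemma 1 says that $dF(v)+(AF)(v)=0$ for $v\ne o$. That is, $(1+A/d)F=\delta_o$, so $F=S$.

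Thus $G_k\cdot\big((-1)^kS(p,q)\big)_{p,q\in P_k}$ is the identity matrix for large $|d|$. Its entries are holomorphic on the connected set $|d|>\lambda_k$, so it is the identity throughout that set. Therefore $G_k$ is invertible there, and
$$\mathrm{Wg}_d(p,q)=\sum_{n\ge0}(-1)^{k+n}\,w_n(p,q)\,d^{-n}.\tag{3}$$
By Lemma 3(c), only the lengths $n=L(p,q)+2r$ contribute, and for these $(-1)^n=(-1)^{|p\vee q|}$. This is (1).

*Positivity.* By (3) and the uniqueness of Laurent coefficients, the numbers $w_n(v)$ do not depend on $\mathcal H$. Every edge of $\mathcal G$ belongs to some $\mathcal H$, so
$$w_{n+1}(v)\ge w_n(v')\qquad\text{for every edge }v\to v'\text{ of }\mathcal G.$$
Along a shortest walk to $o$, this gives $m_0(p,q)\ge w_0(o)=1$. Along the closed walk of Lemma 3(b), it gives $m_{r+1}(p,q)\ge m_r(p,q)$ for $k\ge2$. ∎

## 3. Consequences

The first corollary is Brannan and Collins's answer to a question of Jones [BC, Theorem B].

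**Corollary 4.** *For $k\ge1$ and all $p,q\in P_k$,*
$$\mathrm{Wg}_d(p,q)\sim(-1)^{k+|p\vee q|}\,m_0(p,q)\,d^{-L(p,q)}\qquad(|d|\to\infty).$$
*The rational function $\mathrm{Wg}_d(p,q)$ has only finitely many zeros, and none is real with $|d|>\lambda_k$. So, for such real $d$ and for all complex $d$ of sufficiently large modulus, every diagram occurs with non-zero coefficient in every $\hat D_p$ and in the Jones–Wenzl projection.*

*Proof.* The first term of (1) is non-zero, and for real $d$ all non-zero terms have the same sign. The Jones–Wenzl projection is non-zero and is annihilated by every diagram other than the identity. It is therefore orthogonal to those diagrams, and so is a non-zero multiple of the basis element dual to the identity. ∎

**Corollary 5.** *Let $k\ge2$. For every $p,q\in P_k$, the series (1) diverges at $d=\pm\lambda_k$, and both points are poles of $\mathrm{Wg}_d(p,q)$.*

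*Proof.* Put $T(v)=\sum_n w_n(v)\lambda_k^{-n}\in(0,\infty]$. Since $w_n$ does not depend on $\mathcal H$, for every choice at $v\ne o$ we have
$$\lambda_kT(v)=\sum_{v\to v'}T(v'),$$
where the sum runs over the edges of that choice.

Suppose that $T$ is finite somewhere on level $k$. Let $v$ minimise $T/\Phi$ on that level, with minimum $\mu$. By Lemma 2, every choice at $v$ satisfies
$$0=\sum_{\text{horizontal }v\to v'}\big(T(v')-\mu\,\Phi(v')\big)+\sum_{\text{deletion }v\to v'}T(v').$$
The horizontal terms are non-negative, and a deletion term would be positive. So every edge of $\mathcal G$ leaving a minimiser is horizontal and ends at a minimiser. This contradicts Lemma 3(a).

Hence $T=\infty$ on level $k$. By (1) and monotone convergence, $|\mathrm{Wg}_d(p,q)|\to\infty$ as real $d$ approaches $\pm\lambda_k$ with $|d|>\lambda_k$. ∎

## References

These are cited for credit and comparison; none is used in the proofs.

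* **[Ba]** T. Banica, *Théorie des représentations du groupe quantique compact libre O(n)*, C. R. Acad. Sci. Paris Sér. I Math. 322 (1996), 241–244.
* **[BaC]** T. Banica and B. Collins, *Integration over compact quantum groups*, Publ. Res. Inst. Math. Sci. 43 (2007), 277–302.
* **[Bai]** J. Baine, *On the coefficients in the Jones–Wenzl idempotent*, arXiv:2406.06333.
* **[BC]** M. Brannan and B. Collins, *Dual bases in Temperley–Lieb algebras, quantum groups, and a question of Jones*, Quantum Topol. 9 (2018), 715–748; arXiv:1608.03885. Theorem numbers refer to the arXiv version.
* **[DF]** P. Di Francesco, *Meander determinants*, Comm. Math. Phys. 191 (1998), 543–583.
* **[FK]** I. B. Frenkel and M. G. Khovanov, *Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$*, Duke Math. J. 87 (1997), 409–480.
* **[FP]** S. M. Flores and E. Peltola, *Generators, projectors, and the Jones–Wenzl algebra*, arXiv:1811.12364.
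* **[GL]** J. J. Graham and G. I. Lehrer, *The representation theory of affine Temperley–Lieb algebras*, Enseign. Math. 44 (1998), 173–218.
* **[Mo]** S. Morrison, *A formula for the Jones–Wenzl projections*, arXiv:1503.00384.
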